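\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\FPC}{\mathsf{FPC}}
\newcommand{\CPT}{\mathsf{CPT}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\iso}{\mathsf{iso}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\HS}{\mathrm{HS}}

\title{Canonisation from Bounded-Degree Isomorphism\\ in Choiceless Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
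We study $\CPT+\iso$, the extension of Choiceless Polynomial Time by a Boolean isomorphism test for graphs of bounded degree. The test returns no automorphism, coset or ordering. We prove that $\CPT+\iso$ nevertheless canonises every class of structures that excludes a topological minor, and so captures $\P$ on it. On graphs of maximum degree three, fixed-point logic with counting and the same test suffices.

We also show that no oracle of this kind gives a logic for $\P$ on all structures. Choiceless Polynomial Time cannot solve linear equations over $\F_2$ even when it is given canonical forms for all graphs of bounded degree, all tournaments and all graphs with solvable automorphism group. This strengthens the recent separation of $\CPT$ from $\P$, by a short proof that uses different structures.
\end{abstract}

\section{Introduction}

Whether some logic captures polynomial time ($\P$) on unordered structures is the main open question of descriptive complexity~\cite{Gur}. The known positive answers concern restricted classes. Grohe proved that fixed-point logic with counting ($\FPC$) captures $\P$ on every class that excludes a minor~\cite{GroBook}. This fails on graphs of degree three~\cite{CFI}, and Grohe asked for a natural logic that captures $\P$ on classes of bounded degree~\cite[Section 1.4]{GroChordal}. The classes that exclude a \emph{topological} minor generalise both cases.

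Polynomial-time canonisation algorithms are known for these classes~\cite{BL,GM}, and they give logics in Gurevich's abstract sense. They rest on Luks's group-theoretic method~\cite{Luks}, which handles groups through generators and cosets through representatives. Both involve arbitrary choices. Dahan introduced Group Order Logic ($\FP+\ord$) to bring such methods into logic~\cite{Dah25}. He then found a basic obstacle: already for colour classes of size four, an automorphism group may have no isomorphism-invariant generating set of polynomial size~\cite{Dah26}. He also showed that $\FPC$ defines the automorphism groups of some structures that it cannot canonise.

This raises two questions. How much of the group-theoretic method must a logic contain in order to canonise? And could the whole method, supplied for free, capture $\P$? We address both for Choiceless Polynomial Time with counting ($\CPT$)~\cite{BGS}.

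\paragraph*{Contributions}
First, we prove a limitation. Call a class of graphs \emph{tame} if, after boundedly many vertices are fixed, the automorphism groups of its members do not involve $\GL_r(\F_2)$ for large $r$. Connected graphs of bounded degree, tournaments and graphs with solvable automorphism group form tame classes. No oracle on a tame class, whatever its complexity, lets $\CPT$ solve linear equations over $\F_2$ (Theorem~\ref{thm:lower}).

Without oracles, the separation of $\CPT$ from $\P$ was recently proved in~\cite{OAI}. The structures used there have bounded degree, so an isomorphism test tells them apart. The separation has also been extended to rank operators and witnessed symmetric choice~\cite{Lean}. That direction is different from ours, since our query is a system of linear equations.

Second, we show that one bit of the group-theoretic method is enough for canonisation. Let $\CPT+\iso$ be $\CPT$ with a test for whether two connected graphs of bounded degree are isomorphic. By Luks's theorem this logic has polynomial-time model checking. Our main theorem is that
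\begin{quote}
\emph{$\CPT+\iso$ canonises, and captures $\P$ on, every class of structures that excludes a topological minor} (Theorem~\ref{thm:main}).
\end{quote}
The same holds for bounded colour classes. On graphs of maximum degree three, $\FPC+\iso$ suffices (Theorem~\ref{thm:cubic}). The proof avoids Dahan's obstacle by doing all group computations on an ordered copy of the part already canonised. On the unordered side it keeps only polynomial-size families of colourings.

Thus Grohe's question has a positive answer, on a wider range of classes, if an isomorphism test is admitted as a primitive. Some such power is necessary. For extensions of $\CPT$ by polynomial-time oracles, capturing $\P$ on all these classes is \emph{equivalent} to defining bounded-degree isomorphism (Corollary~\ref{cor:equiv}). The closest earlier result is that of Lichter and Schweitzer~\cite{LS}, who derive canonisation from isomorphism with the help of a witnessed choice operator. We use no choice operator, and we test isomorphism only on graphs of bounded degree.

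\paragraph*{Outline}
Section~\ref{sec:prelim} defines the logics and recalls the group theory we need. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:towers} canonises structures that are built in layers of bounded ambiguity, and Section~\ref{sec:top} applies this to excluded topological minors. Sections~\ref{sec:towers} and~\ref{sec:top} do not depend on Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Structures are finite and relational, and $A$ is the domain of $\mathfrak A$. Graph-theoretic terms applied to a structure refer to its Gaifman graph. We write $N(Z)$ for the set of vertices outside $Z$ with a neighbour in $Z$. A class \emph{excludes a topological minor} if, for some $h$, none of its members contains a subdivision of $K_h$.

A structure is \emph{ordered} if its domain is an initial segment of $\mathbb N$. Isomorphisms between ordered structures need not preserve the order. A logic \emph{canonises} a class if it defines an ordered copy of each member. For the logics below, canonisation implies that every polynomial-time property of the class is definable, by the Immerman--Vardi theorem; see~\cite{GroBook}.

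\subsection*{Choiceless Polynomial Time with oracles}

We use the presentation of $\CPT$ by terms, as in~\cite{Ros}. The \emph{objects} over $\mathfrak A$ are the elements of $A$, called \emph{atoms}, and the hereditarily finite sets built from them. An object is \emph{pure} if it involves no atom. Numbers, truth values and ordered structures are pure.

Terms are formed from variables and the constants $\emptyset$ and $\mathsf{Atoms}$ by the following means:
\begin{itemize}
\item the functions $\mathsf{Pair}$, $\mathsf{Union}$, $\mathsf{Card}$ and $\mathsf{TheUnique}$ (the element of a singleton, and $\emptyset$ otherwise);
\item tests for equality, membership and the input relations, and Boolean connectives;
\item comprehension $\{\tau : y\in\rho : \varphi\}$.
\end{itemize}
A program iterates one term, starting from $\emptyset$, until a second term is true, and then outputs the value of a third. An object is \emph{active} in a run if it is the value of a subterm evaluated in the run, or lies in the transitive closure of such a value. In $\CPT$ the number of steps and the number of active objects are polynomially bounded. We use without comment that $\CPT$ contains $\FPC$, performs every polynomial-time computation on ordered data, and can run a subroutine on all members of a set in parallel.

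\begin{definition}
Let $\mathcal D$ be an isomorphism-closed class of directed graphs. An \emph{oracle with domain $\mathcal D$} assigns a pure object to each member of $\mathcal D$, the same for isomorphic members. It is added to $\CPT$ as a unary function symbol. On a Kuratowski pair $(X,E)$ with $E\subseteq X^2$ that is a graph in $\mathcal D$, the symbol returns the assigned object. Elsewhere it returns $\emptyset$.

The domain of the oracle $\iso_d$ consists of the undirected graphs of maximum degree at most $d$ with exactly two components. It returns whether the two components are isomorphic. The logic $\CPT+\iso$ has all the oracles $\iso_d$. The logic $\FPC+\iso$ has the corresponding vectorised Lindstr\"om quantifiers.
\end{definition}

We may apply $\iso$ to graphs whose vertices and edges carry polynomially bounded numerical colours. The colours are removed by subdividing edges and attaching pendant gadgets, which keeps the degree bounded.

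\subsection*{Permutation groups}

A \emph{section} of a group is a quotient of a subgroup. For $d\ge2$, let $\Gamma_d$ be the class of finite groups whose composition factors all embed in $S_d$. It is closed under sections and extensions. Orbits, systems of maximal blocks and kernels of actions of an ordered permutation group are computable in polynomial time~\cite{Luks}.

\begin{fact}[Luks~\cite{Luks}]\label{fact:luks}
In a connected graph of maximum degree at most $d$, the stabiliser of a vertex lies in $\Gamma_d$. For fixed $d$, isomorphism of such graphs is decidable, and generators of their automorphism groups are computable, in polynomial time.
\end{fact}

\begin{fact}[Babai, Cameron and P\'alfy~\cite{BCP}]\label{fact:bcp}
For each $d$ there is $c=c(d)$ such that every primitive group of degree $m$ in $\Gamma_d$ has order at most $m^c$.
\end{fact}

\section{The undefinability of linear equations with tame oracles}\label{sec:lower}

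\begin{definition}
A class $\mathcal D$ is \emph{$r$-tame} if each of its members has a set of at most $r$ vertices whose pointwise stabiliser has no section isomorphic to $\GL_r(\F_2)$. An oracle is \emph{tame} if its domain is $r$-tame for some $r$.
\end{definition}

An $r$-tame class is also $(r+1)$-tame. The oracles $\iso_d$ are tame by Fact~\ref{fact:luks}. So is every oracle, such as canonisation, on connected graphs of degree at most $d$, on tournaments, or on graphs whose automorphism group is solvable or lies in $\Gamma_d$.

Let $E$, $R$ and $M$ be relation symbols of arities $2$, $3$ and $1$. Let $\mathcal S$ be the class of $\{E,R,M\}$-structures $\mathfrak A$ for which the following system in unknowns $(z_\alpha)_{\alpha\in A}$ has a solution over $\F_2$:
\[
z_\alpha+z_\beta=1\ \text{ if }E(\alpha,\beta),\qquad
z_\alpha+z_\beta+z_\gamma=1\ \text{ if }R(\alpha,\beta,\gamma),\qquad
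z_\alpha=1\ \text{ if }M(\alpha).
\]

\begin{theorem}\label{thm:lower}
The class $\mathcal S$ is in $\P$, but it is not definable in any extension of $\CPT$ by tame oracles. In particular, $\CPT+\iso$ does not capture $\P$.
\end{theorem}

Membership in $\P$ follows from Gaussian elimination. For the lower bound we build two structures over a vector space of dimension $q$. They look alike on every subspace of dimension $q-2$, yet each atom involves only $2\log_2 q$ vectors. A choiceless program can only construct objects that involve few vectors, so it cannot see the difference.

\subsection{The two structures}

Let $q=2^s\ge64$, $\F=\F_q$ and $V=\F_2^q\subseteq\F^q$. For a subspace $U\le V$, let $U_\F$ be its $\F$-span. Then $U_\F\cap V=U$, and $\F_2$-linear maps between subspaces extend $\F$-linearly. A \emph{line} is an affine $\F$-line. For an $\F_2$-valued function $P$ and a subset $S$ of its domain, put $P(S)=\sum_{w\in S}P(w)$.

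Let $C(U)$ be the space of functions $P:U_\F\to\F_2$ with $P(\ell)=0$ for every line $\ell\subseteq U_\F$. This is a lifted parity-check code in the sense of~\cite{GKS}. If $e:U'\to U$ is linear and $P\in C(U)$, then $P\circ e\in C(U')$. Indeed, $e$ maps a line bijectively onto a line or collapses it to a point, and $q$ is even.

Let $\delta:V\to\F_2$ be the indicator function of $0$. A \emph{patch on $U$} is a function $P\in C(U)$ that agrees with $\delta$ on $U$. There is exactly one patch on the zero subspace.

\begin{lemma}\label{lem:patch}
\begin{enumerate}
\item[(a)] If $U\le U'\le V$ and $\dim U'\le q-2$, every patch on $U$ extends to a patch on $U'$.
\item[(b)] There is no patch on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use that $\sum_{t\in\F}t^j$ is $1$ if $j$ is a positive multiple of $q-1$, and $0$ otherwise.

(a) Let $P$ be a patch on $U$ and $e:U'\to U$ a projection. The function $\delta+P\circ e$ on $U'$ vanishes on $U$. Write it as a multilinear polynomial $p$ over $\F_2$, in a basis of $U'$ that extends a basis of $U$. Evaluated on $U'_\F$, the polynomial $p$ vanishes on $U_\F$. It has degree at most $q-2$, so it sums to zero on every line. Let $\theta:\F\to\F_2$ be $\F_2$-linear with $\theta(1)=1$. Then $P\circ e+\theta\circ p$ is the required patch.

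(b) Write $P\in C(V)$ as $\sum_a c_aw^a$ over $\F$, with each of the $q$ exponents at most $q-1$. For all $w,w'\in\F^q$,
\[
0=\sum_{t\in\F}P(w+tw')=\sum_a\sum_{b\le a}c_a\binom ab\Big(\sum_{t\in\F}t^{|b|}\Big)w^{a-b}w'^{\,b},
\]
in multi-index notation. The monomials on the right are distinct and have exponents at most $q-1$, so all their coefficients vanish. Suppose that all $q$ entries of $a$ are positive. By the pigeonhole principle, some nonempty set of them sums to a multiple of $q-1$. Let $b$ agree with $a$ on this set and be zero elsewhere. Then $\binom ab=1$, and so $c_a=0$. Hence every monomial of $P$ omits a variable, and its sum over $V=\{0,1\}^q$ is zero. But $\delta$ sums to $1$.
\end{proof}

Let $A$ be the set of pairs $(S,a)$, where $S$ is a subset of some line of $\F^q$ and $a\in\F_2$. We treat these pairs as atoms. Note that
\begin{equation}\label{eq:size}
|A|\le 2^{q+1}q^{2q}=2^{O(q\log q)}.
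\end{equation}
For $i\in\{0,1\}$, define a structure $\mathfrak A_i$ on $A$:
\begin{itemize}
\item $E$ relates $(S,a)$ to $(S,a+1)$;
\item $R$ holds of $(S_1,a_1),(S_2,a_2),(S_3,a_3)$ if $S_1\mathbin{\triangle}S_2=S_3$ and $a_1+a_2=a_3$;
\item $M$ contains $(\ell,0)$ for each line $\ell$, and $(\{v\},i\,\delta(v))$ for each $v\in V$.
\end{itemize}
The $E$-equations say that $z_{(S,a)}=1+a+p(S)$ for some function $p$. The $R$-equations say that $p(S)=\sum_{w\in S}p(\{w\})$. The $M$-equations then say that $w\mapsto p(\{w\})$ lies in $C(V)$ and agrees with $i\delta$ on $V$. So $\mathfrak A_0\in\mathcal S$, while $\mathfrak A_1\notin\mathcal S$ by Lemma~\ref{lem:patch}(b).

\subsection{Supports}

Let $K$ be the additive group of those $\kappa\in C(V)$ that vanish on $V$. The group $\Delta=K\rtimes\GL(V)$ acts on both structures by automorphisms:
\[
\kappa(S,a)=(S,a+\kappa(S)),\qquad g(S,a)=(gS,a).
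\]
It therefore acts on all objects. For $U\le V$, let $K_U$ consist of the $\kappa\in K$ that vanish on $U_\F$. Let $\GL(V)_U$ be the pointwise stabiliser of $U$, and put $\Delta_U=K_U\rtimes\GL(V)_U$. We say that $U$ \emph{supports} an object if $\Delta_U$ fixes it. The group $K$ normalises $\Delta_U$, and $g\Delta_Ug^{-1}=\Delta_{gU}$.

Our use of supports follows Rossman's proof that $\CPT$ cannot construct the dual of a vector space~\cite{Ros}.

\begin{lemma}\label{lem:meet}
If $\dim(U_1+U_2)\le q-2$, then $\Delta_{U_1}$ and $\Delta_{U_2}$ generate $\Delta_{U_1\cap U_2}$.
\end{lemma}

\begin{proof}
Choose a projection $e:V\to U_1$ with $e(U_2)\subseteq U_1\cap U_2$. If $\kappa\in K_{U_1\cap U_2}$, then $\kappa\circ e\in K_{U_2}$ and $\kappa+\kappa\circ e\in K_{U_1}$.

The group $\GL(V)_{U_1\cap U_2}$ is generated by the transvections $x\mapsto x+\xi(x)v$, where the linear form $\xi$ vanishes on $U_1\cap U_2$ and at $v$. Since $\ker\xi\not\subseteq U_1+U_2$, the space $\ker\xi$ is spanned by vectors outside $U_1+U_2$. So we may assume $v\notin U_1+U_2$. Write $\xi=\xi_1+\xi_2$ with $\xi_j$ vanishing on $U_j$. By adding to both a form that vanishes on $U_1+U_2$, we can arrange $\xi_1(v)=\xi_2(v)=0$. The transvection is then the product of those given by $(\xi_1,v)$ and $(\xi_2,v)$.
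\end{proof}

Call an object \emph{supported} if it has a support of dimension at most $q/4$. By Lemma~\ref{lem:meet} it then has a least such support, written $\supp(x)$. We have $\supp(\kappa x)=\supp(x)$ and $\supp(gx)=g\,\supp(x)$. There are at least $2^{u(q-u)}$ subspaces of dimension $u$, so
\begin{equation}\label{eq:orbit}
|\Delta x|\ \ge\ 2^{(q/2)\dim\supp(x)}\qquad\text{for every supported }x.
\end{equation}

In a basis of $\F$ over $\F_2$, a point of $\F^q$ has $s$ components in $V$. Thus every line lies in some $U_\F$ with $\dim U\le2s\le q/4$, and every atom is supported. Conversely, if $U=\supp((S,a))$, then $S\subseteq U_\F$. Indeed, a point outside $U_\F$ has more than $q$ images under $\GL(V)_U$, whereas $|S|\le q$.

Let $\HS$ be the class of objects that are supported and have only supported objects in their transitive closure.

\subsection{Twisting by a patch}

For $x\in\HS$ and a patch $P$ on a subspace containing $\supp(x)$, define $P*x$ by recursion on rank. For an atom, put $P*(S,a)=(S,a+P(S))$. For a set, put
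\[
P*x=\{Q*y \mid y\in x,\ Q\text{ a patch on }\supp(x)+\supp(y)\text{ that agrees with }P\text{ on }\supp(x)_\F\}.
\]
The result depends only on the restriction of $P$ to $\supp(x)_\F$. By Lemma~\ref{lem:patch}(a), twisting preserves rank and fixes pure objects. The next lemma plays the role of the transfer theorems of~\cite{BGS,DRR}.

\begin{lemma}\label{lem:twist}
Let $x\in\HS$, and let $P$ be a patch on $U\supseteq\supp(x)$, where $\dim U\le q/2$.
\begin{enumerate}
\item[(a)] $g(P*x)=(P\circ g^{-1})*(gx)$ for $g\in\GL(V)$, and $\kappa(P*x)=P*(\kappa x)=(P+\kappa)*x$ for $\kappa\in K$.
\item[(b)] Let $x$ be a set. For each subspace $U'$ of the form $U+\supp(y)$ with $y\in x$, choose a patch $P_{U'}$ on $U'$ that extends $P$. Then $y\mapsto P_{U+\supp(y)}*y$ is a bijection from $x$ to $P*x$.
\item[(c)] $P*x\in\HS$, $\supp(P*x)=\supp(x)$, and $P*(P*x)=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
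We use induction on rank. For atoms the claims are immediate. For a set, (a) follows from the definition and from (a) for its elements.

For (b), the map takes values in $P*x$. It is injective, since by (c) for $y$ the image has support $\supp(y)$, and twisting by the same patch returns $y$. Now let $Q*y$ be an element of $P*x$ as in the definition. Put $U''=\supp(x)+\supp(y)$ and $P'=P_{U+\supp(y)}$. On $U''_\F$, the function $Q+P'$ lies in $C(U'')$. It vanishes on $U''$ and on $\supp(x)_\F$. Composing it with a projection $V\to U''$ extends it to some $\kappa\in K_{\supp(x)}$. By (a), $Q*y=P'*(\kappa y)$. Since $\kappa y\in\kappa x=x$ and $\supp(\kappa y)=\supp(y)$, the map is surjective.

For (c), part (a) shows that $\supp(x)$ supports $P*x$. So $P*x\in\HS$ and $\supp(P*x)\subseteq\supp(x)$. We have proved (b) for all sets of the current rank. Applying it to $x$ and then to $P*x$, with the same patches $P_{U'}$, gives $P*(P*x)=x$. This also gives the reverse inclusion of supports.
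\end{proof}

Since the choices in (b) are arbitrary, under the same hypotheses we have
\begin{equation}\label{eq:twist}
P*x=\{Q*y\mid y\in x,\ Q\text{ a patch on }U+\supp(y)\text{ that extends }P\}.
\end{equation}

Call $x\in\HS$ \emph{$k$-small} if $x$ and all objects in its transitive closure have supports of dimension at most $k$. Twisting preserves this property.

\begin{lemma}\label{lem:oracle}
Let $O$ be an oracle whose domain $\mathcal D$ is $r$-tame, where $(r+1)k\le q/4$ and $k\ge1$. If $x$ is $k$-small and $P$ is a patch on $\supp(x)$, then $O(P*x)=O(x)$.
\end{lemma}

\begin{proof}
If neither $x$ nor $P*x$ is a graph in $\mathcal D$, both values are $\emptyset$. As twisting is an involution, we may assume that $x$ is a graph in $\mathcal D$. Take at most $r$ vertices as in the definition of tameness, and let $U$ be the sum of their supports and $\supp(x)$. Then $\dim U\le q/4$. The group $\Delta_U$ acts on the graph by automorphisms that fix the chosen vertices.

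Suppose that some vertex $y$ has $\supp(y)\not\subseteq U$. An element of $\Delta_U$ that fixes all vertices also fixes the subspaces $g\,\supp(y)$ for $g\in\GL(V)_U$. Their images in $V/U$ are all the subspaces of one dimension, strictly between $0$ and $\dim V/U$. So this element acts trivially on $V/U$. Hence $\GL(V/U)$ is a quotient of the group induced by $\Delta_U$ on the vertices. This contradicts tameness, because $\dim V/U\ge r$.

Thus $U$ supports every vertex, and hence every object in the transitive closure of $x$. Extend $P$ to $U$. By Lemma~\ref{lem:twist}(b), twisting acts elementwise on all these objects. So $P*x$ is a graph, and $y\mapsto P*y$ is an isomorphism onto it.
\end{proof}

\subsection{Comparing the two runs}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that a program defines $\mathcal S$. Choose $r$ so that the domains of its finitely many oracles are $r$-tame. Let $m\ge r+1$ bound its number of variables, and put $k=\lfloor q/(4m)\rfloor$. By~\eqref{eq:size}, for large $q$ the accepting run on $\mathfrak A_0$ has fewer than $2^{kq/2}$ active objects.

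\emph{Step 1: every active object is $k$-small.} The set of active objects is $\Delta$-invariant. By~\eqref{eq:orbit}, an active object that is supported therefore has a support of dimension at most $k$. In particular this holds for active atoms. Now use induction along the evaluation. The value of a term is fixed by every automorphism that fixes the values of its free variables. If these values are $k$-small, the value of the term has a support of dimension at most $mk\le q/4$, and hence one of dimension at most $k$. Each of its elements is an atom, a pure object, an earlier value, or in the transitive closure of an earlier value. So it is $k$-small.

\emph{Step 2: terms commute with twisting.} Let a term $\tau$ be evaluated in this run, with values $\vec x$ for its free variables. Let $P$ be a patch on $U=\sum_j\supp(x_j)$. We claim that
\begin{equation}\label{eq:commute}
\tau^{\mathfrak A_1}(P*\vec x)=P*\tau^{\mathfrak A_0}(\vec x).
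\end{equation}
The claim then also holds for patches on larger subspaces, by restriction. We use induction on $\tau$. Variables and Boolean connectives are immediate. Lemma~\ref{lem:twist} handles the constants, equality, membership, $\mathsf{Pair}$, $\mathsf{Card}$ and $\mathsf{TheUnique}$. Lemma~\ref{lem:oracle} handles the oracles. For the input relations, consider the atoms $(S,a)$ with $S\subseteq U_\F$. Twisting preserves $E$ and $R$ on them, and it carries $M^{\mathfrak A_0}$ to $M^{\mathfrak A_1}$ because $P$ is a patch.

For $\mathsf{Union}$ applied to a set $x$, use~\eqref{eq:twist} twice. The elements of $\bigcup(P*x)$ are the objects $Q*z$ with $z\in y\in x$, where $Q$ extends $P$ to $U+\supp(y)+\supp(z)$. Every extension of $P$ to $U+\supp(z)$ extends further to this space. So these are exactly the elements of $P*\bigcup x$.

For a comprehension $\{\sigma:y\in\rho:\varphi\}$, the induction hypothesis and~\eqref{eq:twist} describe the range of the bound variable in $\mathfrak A_1$. It consists of the objects $Q*y$ with $y\in\rho^{\mathfrak A_0}(\vec x)$, where $Q$ extends $P$ to $U+\supp(y)$. By induction, $\varphi$ holds at $Q*y$ in $\mathfrak A_1$ exactly when it holds at $y$ in $\mathfrak A_0$. In that case the value of $\sigma$ is $Q*\sigma^{\mathfrak A_0}(\vec x,y)$. The support of $\sigma^{\mathfrak A_0}(\vec x,y)$ lies in $U+\supp(y)$. By~\eqref{eq:twist} and Lemma~\ref{lem:patch}(a), these values form the right-hand side of~\eqref{eq:commute}.

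\emph{Step 3: the runs agree.} The states of the run on $\mathfrak A_0$ are $\Delta$-invariant, so their support is zero. Let $P_0$ be the patch on the zero subspace. By~\eqref{eq:commute}, the states of the run on $\mathfrak A_1$ are their twists by $P_0$. The two runs halt at the same step with the same answer. Moreover, let $\mathcal A$ be the set of active objects on $\mathfrak A_0$. By Step 2, every active object on $\mathfrak A_1$ lies in $P_0*\mathcal A$, which has the same size as $\mathcal A$. So the program accepts $\mathfrak A_1$ within its bounds, a contradiction.
\end{proof}

The proof shows that $2^{\Omega(q^2)}$ active objects are needed. In terms of $n=|A|$, this is $n^{\Omega(\log n/(\log\log n)^2)}$.

\section{Canonisation of towers by isomorphism tests}\label{sec:towers}

We turn to the positive results. A \emph{colouring} of a set $X$ is a function $u:X^r\to\mathbb N$ for some arity $r$. For a bijection $\lambda:X\to B$, we write $\lambda u=u\circ\lambda^{-1}$. In this section a structure is a set with a list of colourings. The number of colourings, their arities and the degrees of all auxiliary graphs are bounded by constants. Colours are polynomially bounded. ``We can compute'' always refers to a program of $\CPT+\iso$.

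\subsection{Charts}

We represent the coset $\Iso(\mathfrak X,\mathfrak B)$ of all isomorphisms from $\mathfrak X$ to $\mathfrak B$ without naming any of its elements.

\begin{definition}
A \emph{scaffold} for a set $X$ is a connected rooted graph $T$ with a partial surjection $\pi$ from its vertices onto $X$. A \emph{chart} for a structure $\mathfrak X$ consists of an ordered copy $\mathfrak B$ of $\mathfrak X$, a scaffold $(T,\pi)$ for $X$, and an ordered scaffold $(T',\pi')$ for $B$. We require that every $\lambda\in\Iso(\mathfrak X,\mathfrak B)$ \emph{lifts}: there is a root-preserving isomorphism $\tilde\lambda:T\to T'$ with $\pi'\tilde\lambda=\lambda\pi$ as partial maps. The \emph{degree} and \emph{size} of the chart are the maximum degree and the number of vertices of $T$.
\end{definition}

\begin{lemma}\label{lem:test}
Given a chart for $\mathfrak X$ and colourings $u$ of $X$ and $v$ of $B$, we can decide whether $\lambda u=v$ for some $\lambda\in\Iso(\mathfrak X,\mathfrak B)$. If the chart has degree at most $d$, then $\Aut(\mathfrak B)\in\Gamma_d$, and we can compute generators for it.
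\end{lemma}

\begin{proof}
Combine equality, the colourings of $\mathfrak X$ and $u$ into one colouring $u^*$ of some arity $r\ge2$. Form the Cartesian power $T^r$. In it, two tuples are joined by an edge of colour $j$ if they differ only in coordinate $j$ and are adjacent there. The colour of a vertex $\vec t$ records whether $\vec t$ is constant, whether $t_1$ is the root, and the value $u^*(\pi\vec t\,)$, or that $\pi\vec t$ is undefined. Colour $T'^r$ in the same way from $\mathfrak B$ and $v$. Both graphs are connected and have degree at most $rd$.

If $\lambda u=v$, a lift of $\lambda$ gives an isomorphism between them. Conversely, let $\psi$ be an isomorphism between them. After the edges of colour $j$ are deleted, the components are the sets on which coordinate $j$ is constant. So $\psi$ acts coordinatewise. It preserves constant tuples, so it acts by the same bijection $\psi_1$ in each coordinate. This bijection is a root-preserving isomorphism $T\to T'$. It respects the domain of $\pi$ and, since $u^*$ records equality, the fibres of $\pi$. It therefore induces some $\lambda\in\Iso(\mathfrak X,\mathfrak B)$ with $\lambda u=v$. So one call to $\iso$ decides the question.

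Every automorphism of $\mathfrak B$ has the form $\lambda'\lambda^{-1}$, and so lifts to $T'$. By the argument just given, with $v$ omitted, $\Aut(\mathfrak B)$ is the image of the automorphism group of the coloured graph $T'^r$. That group embeds in the stabiliser of the root of $T'$. Now apply Fact~\ref{fact:luks}.
\end{proof}

\subsection{Moving colourings through a chart}

Given $u$, Lemma~\ref{lem:test} recognises a correct image $\lambda u$, but there are exponentially many candidates. We want to find the image one position at a time. To compare $u$ with a partial candidate defined on a set $W$, we need all the sets $\lambda^{-1}W$. The next lemma orders the positions so that there are always few such sets. Its recursion is the one used in~\cite{Luks,BL}.

\begin{lemma}\label{lem:prefix}
Let $H\le\Sym(\Omega)$ be an ordered permutation group in $\Gamma_d$ whose orbits have size at most $n$. In polynomial time we can enumerate $\Omega$ as $\omega_1,\omega_2,\dots$ so that each set $W_i=\{\omega_1,\dots,\omega_i\}$ has at most $n^{c(d)}$ images under $H$. If $H$ is a $2$-group, then in addition the stabiliser of $\omega_i$ fixes $W_i$ setwise.
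\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. List the orbits one after another. An initial segment is then a union of orbits together with an initial segment of one further orbit. So we may assume that $H$ is transitive on at least two points.

Take a system of $m\ge2$ maximal blocks, and let $L$ be the kernel of the action on it. By Fact~\ref{fact:bcp}, $|H:L|\le m^c$. The orbits of $L$ have size at most $n/m$. In the enumeration given by induction for $L$, each $W_i$ has at most $m^c(n/m)^c$ images under $H$. If $H$ is a $2$-group, then $m=2$ and every point stabiliser lies in $L$, which gives the last claim. Each call properly partitions its domain, so there are polynomially many calls.
\end{proof}

The stabilisers of the $W_i$ have polynomial index in $H$, but they need not form a chain. This is the difference from the towers of accessible subgroups in~\cite{Dah26}. We pass from one $W_i$ to the next by dynamic programming over subsets, as Luks does for hypergraphs~\cite{LuksHyp}.

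\begin{lemma}\label{lem:move}
Suppose that we are given a chart for $\mathfrak X$, and let $\Lambda=\Iso(\mathfrak X,\mathfrak B)$.
\begin{enumerate}
\item[(a)] If a colouring $z$ of $B$ has polynomially many images under $\Aut(\mathfrak B)$, we can compute the set $\{\lambda^{-1}z\mid\lambda\in\Lambda\}$.
\item[(b)] For any colouring $u$ of $X$, we can compute a colouring $v$ of $B$ such that $v=\lambda u$ for some $\lambda\in\Lambda$. The structure $(\mathfrak B,v)$, with the same scaffolds, is a chart for $(\mathfrak X,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:prefix} to the action of $H=\Aut(\mathfrak B)$ on $B^r$, where $r$ is the arity of the colouring. For a colouring $f$ and a set $W$ of tuples, let $f[W]$ equal $f+1$ on $W$ and $0$ elsewhere.

(a) Put $Z_i=\{\lambda^{-1}(z[W_i])\mid\lambda\in\Lambda\}$. Its size is the number of images of $z[W_i]$ under $H$. This is at most the product of the numbers of images of $z$ and of $W_i$, so it is polynomially bounded. The set $Z_0$ contains only the zero colouring. Every member of $Z_{i+1}$ arises from a member of $Z_i$ by changing one zero to $z(\omega_{i+1})+1$. We form all these candidates, and keep those that Lemma~\ref{lem:test} matches with $z[W_{i+1}]$. The last set gives the answer.

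(b) By (a), we can compute each $\mathcal W_i=\{\lambda^{-1}W_i\mid\lambda\in\Lambda\}$. Suppose that $v$ has been defined on $W_i$, and agrees there with $\lambda u$ for some $\lambda\in\Lambda$. A value for $v(\omega_{i+1})$ maintains this property exactly when some $\lambda\in\Lambda$ maps $u[W]$ to $v[W_{i+1}]$ for some $W\in\mathcal W_{i+1}$. Such a value exists. We find the least one by Lemma~\ref{lem:test}.
\end{proof}

We refer to (b) as \emph{pushing $u$ forward}.

\subsection{Keeping charts small}

Each layer of our construction will raise the size of the chart to a constant power and increase its degree. The following lemma undoes both effects.

\begin{lemma}\label{lem:small}
Fix $t\ge2$. Given a chart for $\mathfrak X$, where $\Aut(\mathfrak X)\in\Gamma_t$, we can compute a chart for $\mathfrak X$ of degree at most $t!+2$. Its size is bounded by a polynomial in $|X|$ that depends only on $t$.
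\end{lemma}

\begin{proof}
Let $H=\Aut(\mathfrak B)$, $\Lambda=\Iso(\mathfrak X,\mathfrak B)$ and $c=c(t)$. Let $b$ be the least point of an orbit of $H$.

We first work on the ordered side. Start with $L=H$. As long as $L$ moves $b$, take a system of $m$ maximal blocks of the $L$-orbit of $b$, and replace $L$ by the subgroup that fixes each block setwise. This subgroup is normal and has index at most $m^c$, and the orbit of $b$ shrinks by a factor of at least $m$. The final group $L$ therefore fixes $b$ and has index at most $|B|^c$ in $H$.

Let $z$ be a colouring of $B$ in which two points have the same colour exactly when they lie in the same blocks, among all those used. Then $L$ is the stabiliser of $z$ in $H$. Each quotient in the chain just built has polynomial order. Refining the quotients by composition series gives a chain
\[
H=H_0>H_1>\dots>H_l=L,\qquad |H_i:H_{i+1}|\le t!,\qquad l\le c\log_2|B|.
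\]

Now compute $Z=\{\lambda^{-1}z\mid\lambda\in\Lambda\}$ by Lemma~\ref{lem:move}(a). Define
\[
\pi(\lambda^{-1}z)=\lambda^{-1}b,\qquad
\lambda^{-1}z\equiv_i\mu^{-1}z\iff\lambda\mu^{-1}\in H_i.
\]
These are well defined because $L$ fixes $b$ and $L\le H_i$. Both are computable by Lemma~\ref{lem:test}. Indeed, $\pi(z_1)=x$ exactly when some $\lambda\in\Lambda$ maps $(z_1,x)$ to $(z,b)$. Likewise, $z_1\equiv_iz_2$ exactly when some $\lambda\in\Lambda$ maps $(z_1,z_2)$ to $(z,z')$ for one of the polynomially many $z'\in H_iz$.

The classes of $\equiv_0,\dots,\equiv_l$ form a rooted tree in which each node has at most $t!$ children. Its leaves correspond to the elements of $Z$, and $\pi$ maps them onto the preimage of the orbit of $b$. Take one such tree for each orbit, and join their roots by a path in the order of the orbits. Rooted at the start of this path, the result is a scaffold for $X$. It has degree at most $t!+2$ and at most $(l+1)|B|^{c+1}$ vertices, for the largest $l$ that occurs.

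Build the ordered scaffold in the same way, with $H$ in place of $\Lambda$. Each $\lambda\in\Lambda$ satisfies $\Lambda\lambda^{-1}=H$, so it carries the first construction to the second. Hence it lifts.
\end{proof}

\subsection{Towers}

\begin{definition}
An \emph{$(h,t)$-tower} consists of sets $X_0\subsetneq X_1\subsetneq\dots\subsetneq X_l=X$, a linear order on the nonempty set $X_0$, and sets $C_i(\vec x)$ for $i<l$ and $\vec x\in X_i^h$, such that
\[
|C_i(\vec x)|\le t\qquad\text{and}\qquad\bigcup_{\vec x\in X_i^h}C_i(\vec x)=X_{i+1}\setminus X_i.
\]
\end{definition}

The sets $C_i(\vec x)$ may overlap. We view a tower as a structure $\mathfrak X$ with three colourings. They give the level of each element, the positions in $X_0$, and the relation ``$y\in C_i(\vec x)$ for some $i$''. Let $\mathfrak X_i$ be its restriction to $X_i$. The kernel of the restriction map $\Aut(\mathfrak X_{i+1})\to\Aut(\mathfrak X_i)$ embeds in a power of $S_t$. So $\Aut(\mathfrak X_i)\in\Gamma_t$ for all $i$.

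\begin{theorem}\label{thm:tower}
For fixed $h\ge1$ and $t\ge2$, we can compute an ordered copy of any expansion of an $(h,t)$-tower by further colourings.
\end{theorem}

\begin{proof}
We compute charts for $\mathfrak X_0,\mathfrak X_1,\dots$ in turn, each within the bounds of Lemma~\ref{lem:small}. For $\mathfrak X_0$, a path serves as scaffold. Suppose that we have a chart for $\mathfrak X_i$, with ordered copy $\mathfrak B$ and scaffold $(T,\pi)$.

\emph{Separating the new elements.} Put
\[
Y=X_i\sqcup\{(\vec x,y)\mid y\in C_i(\vec x)\}.
\]
Let $\mathfrak Y$ be the structure on $Y$ that records the set $X_i$, the structure $\mathfrak X_i$, and the relation linking each $(\vec x,y)$ to $\vec x$. Push the colouring $\vec x\mapsto|C_i(\vec x)|$ forward to a colouring $v$ of $B$. Adding an element $(\vec b,j)$ to $\mathfrak B$ for each $\vec b\in B^h$ and $j<v(\vec b)$ gives an ordered copy $\mathfrak Y'$ of $\mathfrak Y$.

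As a scaffold for $Y$, take the Cartesian power $T^h$, rooted at the constant tuple of roots. Map a constant tuple $(w,\dots,w)$ to $\pi(w)$ when this is defined. For each $\vec w$ on which $\pi$ is defined and each $y\in C_i(\pi\vec w)$, attach a pendant vertex $(\vec w,y)$ to $\vec w$, and map it to $(\pi\vec w,y)$. Do the same on the ordered side. The degree is at most $h(t!+2)+t$.

An isomorphism $\lambda:\mathfrak Y\to\mathfrak Y'$ restricts to an isomorphism $\mathfrak X_i\to\mathfrak B$, which has a lift $\tilde\lambda$. We let $\tilde\lambda$ act coordinatewise on $T^h$. We send $(\vec w,y)$ to $(\tilde\lambda\vec w,j)$, where $j$ is the second component of $\lambda(\pi\vec w,y)$. This lifts $\lambda$, so we have a chart for $\mathfrak Y$.

\emph{Identifying them again.} Let $\rho:Y\to X_{i+1}$ fix $X_i$ and send $(\vec x,y)$ to $y$. Expand $\mathfrak Y$ by the pull-backs along $\rho$ of equality and of the colourings of $\mathfrak X_{i+1}$, and push these forward. The image of equality is an equivalence relation on $Y'$. The quotient by it is an ordered copy $\mathfrak B^+$ of $\mathfrak X_{i+1}$, with quotient map $\rho'$.

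At least one isomorphism $\mathfrak X_{i+1}\to\mathfrak B^+$ is induced by an isomorphism of the expanded structures. Every automorphism of $\mathfrak X_{i+1}$ acts on the expansion of $\mathfrak Y$, compatibly with $\rho$. Hence every isomorphism $\mathfrak X_{i+1}\to\mathfrak B^+$ is so induced, and it lifts. Composing the scaffold maps with $\rho$ and $\rho'$ thus gives a chart for $\mathfrak X_{i+1}$. We apply Lemma~\ref{lem:small} to it.

Every round starts within the same bounds. So one polynomial bounds the cost of each round, and one constant bounds the degrees of all queries. There are at most $|X|$ rounds. At the end, we push the further colourings forward.
\end{proof}

\begin{corollary}
For each $t$, $\CPT+\iso$ canonises structures with a total preorder whose classes have size at most $t$.
\end{corollary}

\begin{proof}
For each linear order on the first class, the successive classes form a $(1,\max(t,2))$-tower, in which $C_i(x)$ is the whole of the next class. Output the least of the resulting ordered copies.
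\end{proof}

\section{Classes excluding a topological minor}\label{sec:top}

We now decompose a structure into towers that are joined along small sets. The decomposition is a variant of the closure operator of Grohe, Neuen and Wiebking~\cite{GNW}, which Neuen~\cite{Neu} also applied to excluded topological minors. In our variant each new vertex depends on only $h$ earlier ones, as a tower requires.

\subsection{Small classes exist}

A partition of the vertices of a graph is \emph{equitable} if the number of neighbours that a vertex has in a class depends only on the class of the vertex. The following lemma is essentially due to~\cite{GNW}. We prove the form that we use.

\begin{lemma}\label{lem:gnw}
Let $x_1,\dots,x_h$ be distinct vertices of a graph $G$, and let $Y$ be a set of other vertices. Suppose that some component of $G[Y]$ contains a neighbour of every $x_i$. Take an equitable partition of $G[Y]$ in which each class is contained in or disjoint from each neighbourhood $N(x_i)$. If every class has more than $t=3h^3$ vertices, then $G$ contains a subdivision of $K_h$.
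\end{lemma}

\begin{proof}
Call two classes adjacent if an edge joins them. Take a minimal tree $Q$ of classes that meets every $N(x_i)$. It has at most $h$ leaves, and we root it at one of them. A \emph{copy} of a subtree chooses one vertex from each of its classes, so that the choices are adjacent along the tree edges. A copy of $Q$ is connected and has a neighbour of every $x_i$. So it suffices to find $\binom h2$ disjoint copies of $Q$, one for each edge of $K_h$.

Suppose that we have $j<\binom h2$ disjoint copies, and call their vertices \emph{used}. A \emph{key class} is the root or a class whose number of children is not one. The key classes cut $Q$ into at most $2h$ paths. For a key class $D$, let $F_D$ be the set of unused $y\in D$ with the following property: the subtree below $D$ has $j+1$ disjoint copies that meet $D$ in $y$ and in the used vertices. If $D$ has no children, then $F_D$ has density at least $1-j/t$ in $D$.

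Consider a path of $Q$ from a key class $D'$ up to the next key class $D$. Direct the edges of $G$ between its consecutive classes upwards. Let $F$ be the set of unused $y\in D$ for which there are $j+1$ disjoint directed paths that start at the used vertices of $D'$ and one vertex of $F_{D'}$, and end at the used vertices of $D$ and at $y$.

The $j$ given paths run from the used vertices of $D'$ to $D\setminus F$. By the definition of $F$, they cannot be augmented by a new start in $F_{D'}$ and a new end in $D\setminus F$. By Menger's theorem, some set of $j$ vertices therefore meets every directed path from $F_{D'}$ to $D\setminus F$. Take a random upward walk from a uniformly chosen vertex of $D'$. The partition is equitable, so the walk is uniformly distributed in each class. It meets the separating set with probability at most $j/t$. Hence
\[
\frac{|F|}{|D|}\ \ge\ \frac{|F_{D'}|}{|D'|}-\frac jt.
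\]

The set $F_D$ contains the intersection of these sets $F$ over the paths that end at $D$. Summing the losses over at most $h$ childless classes and at most $2h$ paths, we find that $F_D$ has density at least $1-3hj/t>0$ at the root. So there are $j+1$ disjoint copies of $Q$.
\end{proof}

\subsection{Definability of the canonical copy}

\begin{theorem}\label{thm:main}
$\CPT+\iso$ canonises, and captures $\P$ on, every class of structures of a fixed signature that excludes a topological minor.
\end{theorem}

\begin{proof}
Let the Gaifman graph $G$ of $\mathfrak A$ contain no subdivision of $K_h$, and put $t=3h^3$. A \emph{piece} is a pair $(\vec s,Z)$, where $Z$ is a nonempty connected set of vertices and $\vec s$ lists $N(Z)$ without repetition, with $|\vec s\,|<h$. Such a set $Z$ is a component of $G-\vec s$, so we can compute the polynomially many pieces.

For every piece we compute an ordered copy $\mathfrak C(\vec s,Z)$ of the substructure on $Z\cup N(Z)$, in which $\vec s$ corresponds to the first numbers, in order. We proceed by increasing $|Z|$ and store the results in a table.

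Fix a piece, and let $G'=G[Z\cup N(Z)]$. For each $v\in Z$, in parallel, we grow a tower. Its first level $X_0$ is the list $\vec s,v$. Given $X_i$, call a tuple $\vec x\in X_i^h$ \emph{open} if its entries are distinct and some component of $G'-X_i$ has a neighbour of each of them. For an open tuple, let $Y$ be the union of all such components. Colour each $y\in Y$ by the set of indices $j$ for which $y$ is adjacent to $x_j$, and run colour refinement on $G[Y]$. This gives an equitable partition together with a linear order on its classes, definable in $\FPC$. By Lemma~\ref{lem:gnw}, some class has at most $t$ vertices. Let $C_i(\vec x)$ be the first such class. For all other tuples, let $C_i(\vec x)$ be empty. Add these sets to $X_i$ to obtain $X_{i+1}$.

When no tuple is open, we have an $(h,t)$-tower on a set $X$. Every component $Z'$ of $G'-X$ lies in $Z\setminus\{v\}$, so it has the same neighbours in $G$ as in $G'$. It has at least one and fewer than $h$ of them. Hence $\mathfrak C(\vec s\,',Z')$ is already in the table for every listing $\vec s\,'$ of $N(Z')$.

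Label each tuple $\vec s\,'$ over $X$ of length less than $h$ by the multiset of the copies $\mathfrak C(\vec s\,',Z')$, where $Z'$ ranges over the components of $G'-X$ whose neighbourhood is listed by $\vec s\,'$. The labels are ordered data, so we can number those that occur. Expand the tower by these colourings and by the relations of $\mathfrak A$ on $X$, and apply Theorem~\ref{thm:tower}. In the resulting ordered structure, take each increasing tuple and glue to it the copies named in its label, along their first elements.

Each set $N(Z')$ corresponds to exactly one increasing tuple, so each component is restored exactly once. Every tuple in a relation of $\mathfrak A$ is a clique of $G$. If it lies in $Z\cup N(Z)$, it therefore lies in $X$ or in some $Z'\cup N(Z')$. So, after the auxiliary colourings are dropped, the glued structure is an ordered copy of the substructure on $Z\cup N(Z)$. The order on $X_0$ identifies the image of $\vec s$, which we move to the front. Let $\mathfrak C(\vec s,Z)$ be the lexicographically least result over all $v\in Z$.

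The components of $G$ are pieces with empty $\vec s$. Sorting their copies, with multiplicities, and taking the disjoint union gives an ordered copy of $\mathfrak A$. Finally, every sentence of $\CPT+\iso$ can be evaluated in polynomial time by Fact~\ref{fact:luks}.
\end{proof}

On these classes, the three problems discussed in~\cite{Dah26} therefore coincide for choiceless logics, provided that an automorphism group is described by its order.

\begin{corollary}\label{cor:equiv}
Let $\mathcal L$ be an extension of $\CPT$ by polynomial-time oracles. The following are equivalent.
\begin{enumerate}
\item For every $d$, $\mathcal L$ defines isomorphism of graphs of degree at most $d$.
\item For every $d$, $\mathcal L$ defines $|\Aut(G)|$, in binary, on graphs $G$ of degree at most $d$.
\item $\mathcal L$ canonises every class that excludes a topological minor.
\item $\mathcal L$ defines every polynomial-time property on every such class.
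\end{enumerate}
\end{corollary}

\begin{proof}
Given (1), replace the calls to $\iso$ in Theorem~\ref{thm:main} by subroutines to obtain (3). By the Immerman--Vardi theorem and Fact~\ref{fact:luks}, (3) implies (2) and (4), and (4) implies (1). Connected graphs $G$ and $G'$ are isomorphic exactly when $|\Aut(G\sqcup G')|=2\,|\Aut(G)|\,|\Aut(G')|$. Counting components then shows that (2) implies (1).
\end{proof}

\subsection{Fixed-point logic on cubic graphs}

The families $\mathcal W_i$ in Lemma~\ref{lem:move} consist of sets of unbounded size, which is why we work in $\CPT$. For $2$-groups, each of these sets has a name of bounded length.

\begin{theorem}\label{thm:cubic}
$\FPC+\iso$ canonises, and captures $\P$ on, the graphs of maximum degree at most three.
\end{theorem}

\begin{proof}
Take the ends $a,b$ of an edge as parameters. Let $X_i$ be the set of vertices at distance at most $i$ from $\{a,b\}$, and let $C_i(x)$ be the set of neighbours of $x$ in $X_{i+1}\setminus X_i$. This is a $(1,2)$-tower on the component of the edge. Follow the proof of Theorem~\ref{thm:tower}, with the edge relation included in each $\mathfrak X_i$. Then $\mathfrak X_i$ is a connected rooted graph of degree at most three, and it serves as its own scaffold. The same holds for $\mathfrak Y$, which adds at most two pendant vertices to each vertex of the last level. So Lemma~\ref{lem:small} is not needed. All these structures have $2$-groups as automorphism groups. They are interpretable on tuples of bounded length, and so are the graphs queried in Lemma~\ref{lem:test}.

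It remains to carry out Lemma~\ref{lem:move}(b). By the last claim of Lemma~\ref{lem:prefix}, the set $\lambda^{-1}W_j$ depends only on the tuple $p=\lambda^{-1}\omega_j$. It equals
\[
\{p'\mid \mu p=\omega_j\text{ and }\mu p'\in W_j\text{ for some }\mu\in\Lambda\}.
\]
This set is definable from $p$ by Lemma~\ref{lem:test}, with one test for each element of $W_j$. So quantification over $\mathcal W_j$ becomes quantification over tuples. The data passed from one step to the next are all ordered. Hence the computation is a fixed-point induction on numerical relations, with parameters $a$ and $b$.

For each component with an edge, take the least copy over all choices of $(a,b)$. Sort these copies, count their multiplicities, and add the isolated vertices. These steps are definable in $\FPC$.
\end{proof}

\section{Conclusion}

A Boolean test for bounded-degree isomorphism is enough for a choiceless logic to capture $\P$ on every class that excludes a topological minor. No generating set on the unordered domain is needed. On arbitrary structures, even canonical forms for all graphs in a tame class do not suffice.

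We leave three questions open. First, does $\FPC+\iso$ canonise graphs of degree four? For iterated wreath products of $S_3$, the sets $W_i$ of Lemma~\ref{lem:prefix} are no longer determined by boundedly many points. Second, does $\CPT$ with an isomorphism oracle for \emph{all} graphs contain $\P$? That oracle is not tame, and it distinguishes the two structures of Section~\ref{sec:lower}. Third, the class $\mathcal S$ is definable with a rank operator, and hence with $\ord$~\cite{Dah25}. Our lower bound therefore says nothing about $\CPT$ with both $\iso$ and $\ord$.

\end{document}
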